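# Every closed manifold of dimension 3, 4 or 5 has a uniform drainage metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric has uniform drainage if the mean time Brownian motion needs to reach a small ball is asymptotically independent of the position of the ball. Grotta-Ragazzo characterized these metrics up to dimension 4 and asked whether some closed manifold has none. We prove that they exist on every closed manifold of dimension 3, 4 or 5, and that they are $C^0$-dense. We also prove that every closed manifold of dimension $n\ge3$ has a smooth metric with constant Robin function. For $n\ge4$ the scalar curvature can be made constant as well.

## 1. Introduction

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\ge 3$, with volume $|M|$, distance $\ell$ and scalar curvature $S$. Let $G$ be the Green function, so that $-\Delta G(p,\cdot)=\delta_p-1/|M|$ and $\int G(p,\cdot)=0$. In terms of the Minakshisundaram–Pleijel coefficients $u_k$, its singular part is
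$$G^s=(4\pi)^{-n/2}\Big[\sum_{0\le k<n/2-1}\Gamma(\tfrac n2-k-1)\,u_k\,(4/\ell^2)^{n/2-k-1}-u_{n/2-1}\log\ell^2\Big],$$
where the last term occurs only for even $n$. The *Robin function* is
$$R(p)=\lim_{q\to p}(G-G^s)(p,q).$$
It is also the regularized time integral of the heat kernel on the diagonal [GR, Theorem 3.1]. The definition gives
$$R(L^2g)=L^{2-n}\big(R(g)+2(4\pi)^{-n/2}u_{n/2-1}(p,p)\log L\big),\tag{1}$$
again with no logarithm for odd $n$. Recall that $u_1(p,p)=S/6$.

Let $\bar v_\rho(q)$ be the expected time at which Brownian motion, with generator $\Delta$ and uniformly distributed starting point, hits the ball $B_\rho(q)$. Following [GR], $g$ is a *uniform drainage metric* if $\bar v_\rho(q)-\bar v_\rho(q')\to0$ as $\rho\to0$, for all $q,q'$. That paper asks whether there is a closed manifold with no such metric.

**Previous results.** On orientable surfaces, every conformal class contains a uniform drainage metric, by work of Okikiolu [O1] and Doyle–Steiner (see [GR]). For $n\ge3$, the examples in [GR] are homogeneous spaces and, more generally, critical metrics of the heat trace. Metrics of constant mass have been constructed for conformally covariant operators by Habermann–Jost [HJ], Okikiolu [O2] and Ludewig [Lu]. Those arguments use conformal covariance, which $\Delta$ lacks when $n\ge3$. I know of no general existence theorem for $\Delta$ in any dimension $n\geq 3$.

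**Theorem A.** *On every closed manifold of dimension 3, 4 or 5, smooth uniform drainage metrics exist and are $C^0$-dense among all metrics.*

Theorem A follows from Proposition 1 below and the next result.

**Theorem B.** *Let $(M,g_0)$ be closed of dimension $n\ge3$, and let $\delta>0$.*

*(a) Let $n$ be odd or $n=4$, and let $f\in C^\infty(M)$. There is a smooth metric $g$ with $|g-g_0|_{g_0}<\delta$ such that $R(g)-f$ is constant and, if $n\ge4$, $S(g)$ is constant.*

*(b) Let $n\ge6$ be even. There are $L>0$ and a smooth metric $g$ with $|L^{-2}g-g_0|_{g_0}<\delta$ such that $R(g)$ and $S(g)$ are constant.*

The factor $L$ in (b) reflects the logarithm in (1). For $n\ge6$, further curvature invariants enter $\bar v_\rho$, and I do not settle the question of [GR] in those dimensions.

**Method.** We add rapidly oscillating transverse traceless (TT) waves to the metric. Their quadratic mean corrects $(S,R)$, in the spirit of Nash [N]. Their amplitudes are found by an inner iteration, an idea of Källén [K]. Two further facts make it possible to solve both equations smoothly.

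- On variations preserving $S$, the principal symbol of the linearization of $R$ is a component of the Weyl tensor (§5).
- Two circularly polarized waves can be placed on any manifold so that they do not interact and this symbol is nonzero (§7).

## 2. The escape time

**Proposition 1.** *For $n=3$, uniform drainage is equivalent to $R$ being constant. For $n=4,5$, it is equivalent to $S$ and $R$ being constant.*

The cases $n=3,4$ are [GR, Theorem 4.1].

*Proof.* Write $G=G(q,\cdot)$. Let $\bar G$ be its mean over $|y|=\rho$, in normal coordinates, for the round measure. We have $u_0=1+\mathrm{Ric}(y,y)/12+\cdots$, and odd terms have mean zero. Hence
$$\bar G=c_n\rho^{2-n}+e_n(\rho)S(q)+R(q)+o(1),$$
$$e_3=0,\qquad e_4=\frac{1-4\log\rho}{192\pi^2},\qquad e_5=\frac1{80\pi^2\rho}.$$

The hitting time solves $\Delta v=-1$ on $\Omega=M\setminus B_\rho(q)$, with $v=0$ on $\partial\Omega$. Green's formula gives
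$$\bar v_\rho=|M|\int_{\partial\Omega}G\,d\varpi+O(\rho^2),$$
where $d\varpi=|\Omega|^{-1}|\nabla v|\,dA$ is a probability measure.

The function $v/|M|+G-\bar G$ is harmonic in $\Omega$. Its boundary values are $O(\rho^{4-n})$ in the scale-invariant $C^{1,1/2}$ norm. By the maximum principle and the Schauder estimate, its gradient on $\partial\Omega$ is $O(\rho^{3-n})$. Thus $\varpi$ has density $1+O(\rho^2)$ with respect to the round measure, and $\int G\,d\varpi=\bar G+O(\rho^{6-n})$. So $\bar v_\rho=|M|\bar G+o(1)$, which proves the claim. ∎

## 3. Estimates on large manifolds

Put $F=(S,R)$. We work along a sequence of backgrounds
$$\gamma=L^2g_1,\qquad g_1\to g_0\text{ uniformly},\qquad L\to\infty .$$
In each member of the sequence, $L$ is chosen last and as large as we like. A constant depending on $g_1$ can therefore be replaced by $L^{1/4}$. For example, the curvature of $\gamma$ and each of its covariant derivatives are $O(L^{-7/4})$. A diagonal choice arranges countably many such bounds at once.

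We write $\|\cdot\|_s$ for the $C^s$ norm of $\gamma$. *Interpolation* means the inequality $\|a\|_s\le C\|a\|_0^{1-s/s'}\|a\|_{s'}^{s/s'}$. All constants are uniform along the sequence and in the base point $p$.

Fix a large integer $r=r(n)$. All metrics below satisfy $\|g-\gamma\|_r\le\kappa_0$, with $\kappa_0$ small. The results of §§3–5 also apply to the Euclidean background $(\mathbb R^n,\delta)$, with $L=|M|=\infty$ and the decaying Green function.

**Lemma 2.** *(a) For every $j$, $\|D^jF_g(h_1,\dots,h_j)\|_0\le C_j\prod\|h_l\|_r$.*

*(b) Let $2\le\rho\le\sqrt L$ and $j\le2$. Suppose that, in $\gamma$-normal coordinates on $B_\rho(p)$, the data $g,h_l$ differ by at most $\beta$ in $C^r$ from data $\tilde g,\tilde h_l$ on $\mathbb R^n$. Suppose $h_l,\tilde h_l$ are bounded in $C^r$. Then*
$$|D^jF_g(h_1,\dots,h_j)(p)-D^jF_{\tilde g}(\tilde h_1,\dots,\tilde h_j)(0)|\le C(\beta+\rho^{-1/2}).$$

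*Proof.* Only $R$ needs an argument. Let $\Gamma_g$ be the Hadamard parametrix at $p$, expanded to a high fixed order in $\gamma$-normal coordinates and cut off in the unit ball. Normalize it so that $\Gamma_g-G^s\to0$ at $p$. Then $-\Delta_g\Gamma_g=\delta_p-f_g$, with $f_g$ supported in the unit ball. For $r$ large, the map $g\mapsto(\Gamma_g,f_g)\in L^1\times C^{n+3}$ is smooth with bounded derivatives.

Write $G(p,\cdot)=\Gamma_g+w_g$. Then $-\Delta_gw_g=f_g-1/|M|$, and integration by parts gives
$$R(g)(p)=w_g(p)=\int\Gamma_g\,(f_g-2/|M|)+\int|\nabla w_g|^2 .$$
The density $(f_g-1/|M|)\,dv_g$ and its $g$-derivatives have integral zero and are bounded in $L^{2n/(n+2)}$. The Sobolev–Poincaré constant is scale invariant, hence uniform. By Lax–Milgram, $g\mapsto dw_g\in L^2$ is smooth with bounded derivatives. This proves (a). By local elliptic estimates, the same holds for $g\mapsto dw_g\in H^{n+2}$.

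Let $R^\rho$ be the Robin constant at $p$ of the Dirichlet Green function of $B_\rho$. It depends only on $g|_{B_\rho}$, and it satisfies (a) by the same proof. The bound $|G|\le C\ell^{2-n}$ is scale invariant. It holds uniformly for metrics uniformly equivalent to $g_0$, by the Gaussian heat kernel bound [SC] and the spectral gap. The maximum principle then gives $|R-R^\rho|\le C\rho^{2-n}\le C/\rho$.

Along each line $g+th$, the fourth derivative of $R-R^\rho$ is bounded. So its first two derivatives are $O(\rho^{-1/2})$. Polarizing, and doing the same on $\mathbb R^n$, proves (b). ∎

**Notation for oscillations.** Let $\mu$ be a large parameter. The scales $\nu,\lambda$ are fixed powers of $\mu$, up to a constant factor, with
$$\mu\le\nu\le\mu^{-1/20}\lambda,\qquad \lambda\le 2\mu^{5/4}.$$
We write $a=O_\nu(B)$ if $\|a\|_s\le C_{s,\beta}\,\mu^\beta B\nu^s$ for all $s\ge0$ and $\beta>0$. A field is *negligible* if it is $O(\mu^{-m})$ in every $C^s$, for every $m$. By interpolation, if $a=O_\nu(\mu^C)$ and $\|a\|_0=O(\mu^{-m})$, then $a=O_\nu(\mu^{-m})$. In exponents, $c>0$ and $C$ depend only on $n$.

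A *phase* is a real function $\varphi$ with $d\varphi$ bounded in every norm. We require $|d\varphi|$ to be bounded below on the unit neighbourhood of the support of the amplitude it accompanies. Put $\xi=\lambda\,d\varphi(p)$ and $e_\xi=e^{i\xi\cdot y}$. Derivatives of $F$, and the dot product, are extended complex multilinearly.

Let $j\le2$ and $h_l=H_le^{\pm i\lambda\varphi}$ with $H_l=O_\nu(1)$. Then
$$D^jF_g(h_l)(p)=D^jF_{g(p)}\big(h_l(p)e_{\pm\xi}\big)(0)+\big(O(\lambda^2\mu^{-c}),\,O(\lambda^{n-2}\mu^{-c})\big),\tag{2}$$
where $g(p)$ is a constant metric on $\mathbb R^n$. To see this, multiply all metrics by $\lambda^2$ and apply Lemma 2(b) with $\rho=\mu^{1/100}$. The extra term in (1) is local, so its coefficients can be frozen directly.

Finally, diffeomorphism invariance gives, for every vector field $X$,
$$X\,D^jF_g(h_1,\dots,h_j)=D^{j+1}F_g(\mathcal L_Xg,h_1,\dots,h_j)+\sum_lD^jF_g(\dots,\mathcal L_Xh_l,\dots).\tag{3}$$

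## 4. Plane waves

Differentiating the weak equation for $G$ in the direction $h$ gives
$$\dot G(p,q)=\int\big(h-\tfrac12(\operatorname{tr}h)g\big)(\nabla G_p,\nabla G_q)-\frac1{2|M|}\int(G_p+G_q)\operatorname{tr}h ,\tag{4}$$
where $G_p=G(p,\cdot)$.

Now work on $\mathbb R^n$. Let $\sigma(\xi)H=|\xi|^2\operatorname{tr}H-H(\xi,\xi)$ be the symbol of $DS$. Let $\mathcal H_\xi$ be the space of TT tensors, that is, trace-free symmetric forms on $\xi^\perp$. The kernel of $\sigma(\xi)$ is the sum of $\mathcal H_\xi$ and the *gauge tensors* $\xi\odot w$. We write $H^{TT}$ for the component in $\mathcal H_\xi$.

By (3), $DF_\delta$ annihilates gauge waves. Rotation invariance and (1) then give
$$DF_\delta(He_\xi)=\big(1,m(|\xi|)\big)\,\sigma(\xi)H\,e_\xi,\qquad m(\rho)=\rho^{n-4}(c_1+c_2\log\rho),\tag{5}$$
with $c_2=0$ for odd $n$. Moreover $m\ne0$, because (4) shows that $DR_\delta(\cdot)(0)$ is a nonzero distribution away from $0$. Also $DF_\delta$ annihilates constant tensors, since $F$ vanishes on constant metrics.

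We compute the Hessian using the metrics $dz^2+e^{k(z)}$ on $\mathbb R^a\times\mathbb R^{n-a}$, with $k$ symmetric and trace-free. For these, $S=-\frac14|\nabla k|^2+O(k^3)$. Given the path of $z$, Brownian motion in the second factor is Gaussian. So the heat kernel satisfies
$$(4\pi t)^{n/2}K_t(0,0)=\mathbb E\det\big(\overline{e^{-k}}\big)^{-1/2}=1-\tfrac14\,\mathbb E\big(\overline{|k|^2}-|\bar k|^2\big)+O(k^3).$$
Here a bar denotes the average along a Brownian bridge $z_\theta$, $0\le\theta\le1$. Its covariance is $2t\,\mathrm{cov}$, where $\mathrm{cov}=\min(\theta,\theta')-\theta\theta'$.

Let $\psi(Q)$ be the regularization of $\int_0^\infty(4\pi t)^{-n/2}e^{-tQ}dt$ used to define $R$. Thus
$$\psi(Q)=c_3Q^{n/2-1}\ \ (n\text{ odd}),\qquad \psi(Q)=Q^{n/2-1}(c_3\log Q+c_4)\ \ (n\text{ even}),$$
with $c_3\ne0$. Put
$$x=\theta(1-\theta),\qquad x'=\theta'(1-\theta'),\qquad Q=x|\eta|^2+2\,\mathrm{cov}\;\xi\cdot\eta+x'|\xi|^2 .$$
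The mixed second derivative of $F$ at the origin, in the directions $k=He_\xi$ and $k=H'e_\eta$, is then
$$\tfrac12H\cdot H'\,\Big(\xi\cdot\eta,\ \iint\big[\psi(Q)-\psi(x|\xi+\eta|^2)\big]d\theta\,d\theta'\Big).\tag{6}$$
This differs from $D^2F_\delta(He_\xi,H'e_\eta)(0)$ by $DF_\delta$ of a wave of frequency $\xi+\eta$.

**Lemma 3.** *(a) If $H,H'\in\ker\sigma(\xi)$, then*
$$\tfrac14D^2F_\delta(He_\xi,H'e_{-\xi})=v(|\xi|)\,H^{TT}\cdot H'^{TT},\qquad v(\rho)=-\tfrac18\rho^2\,(1,\vartheta(\rho)).$$
*Here $\vartheta=c_5\rho^{n-4}$ for odd $n$ and $\vartheta=\rho^{n-4}(c_5\log\rho+c_6)$ for even $n$, with $c_5\neq0$.*

*(b) If $H\in\mathcal H_\xi\otimes\mathbb C$ and $H\cdot H=0$, then $D^2F_\delta(He_\xi,He_\xi)=0$.*

*Proof.* For TT tensors, use (6) with $a=1$ and $\eta=-\xi$. Then $Q=u(1-u)|\xi|^2$ with $u=|\theta-\theta'|$, so $\vartheta(\rho)=-\rho^{-2}\int\psi(x\rho^2)d\theta$.

Suppose next that $He_\xi=\mathcal L_X\delta$ is a gauge wave. Then (3) shows that the Hessian vanishes, because $DF_\delta(H'e_{-\xi})=0$ and $\mathcal L_X(H'e_{-\xi})$ is constant.

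Part (b) holds because every $O(n-1)$-invariant bilinear form on $\mathcal H_\xi$ is a multiple of the dot product. ∎

For $H\in\mathcal H_\xi\otimes\mathbb C$ and $H'\in\mathcal H_\eta\otimes\mathbb C$, define the *interaction*
$$I(\xi,H;\eta,H')=\big[D^2R_\delta-m(|\xi+\eta|)D^2S_\delta\big](He_\xi,H'e_\eta)(0).$$
By (5), it is the error left in $R$ after a conformal wave has cancelled the cross term in $S$.

We also need the Weyl tensor $W$ of a TT wave, for $n\ge4$. For a unit vector $\omega$, define $\Lambda:\mathcal H_\xi\to\mathcal H_\omega$ by
$$DW_\delta(He_\xi)(\omega,\cdot,\omega,\cdot)=\tfrac12|\xi|^2\,\Lambda H\,e_\xi .$$
Take $|\xi|=1$ and put $s=\xi\cdot\omega$. Then $\Lambda H$ is the trace-free part on $\omega^\perp$ of
$$(s-\xi\otimes\omega)H(s-\omega\otimes\xi)-H/(n-2).$$

If $\xi\ne\pm\omega$, put $\Pi=\{\xi,\omega\}^\perp$. Both TT spaces split as $\mathrm{Sym}^2_0\Pi\oplus\Pi\oplus\mathbb R$. Identify them by the rotation taking $\xi$ to $\omega$. Then $\Lambda$ acts on the three summands by
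$$s^2-\frac1{n-2},\qquad \frac{n-3}{n-2}\,s,\qquad\frac{n-3}{n-2}.\tag{7}$$
The map $\Lambda$ is even in $\xi$, and it equals $\frac{n-3}{n-2}\mathrm{Id}$ at $\xi=\pm\omega$.

## 5. The linearized Robin function

**Lemma 4.** *Let $n\ge4$ and $\|g-\gamma\|_r\le\kappa$, where $L^{-3/2}\le\kappa\le\kappa_0$. For each $p$ there are a distribution $\mathfrak m_p$, bounded on $C^{r-2}$, and a function $\mathfrak m'_p$ with $|\nabla^j\mathfrak m_p'|\le C(1+\ell(p,\cdot))^{4-2n-j}$ for $j\le3$, such that*
$$\mathcal E(h)=DR_g(h)(p)-\langle\mathfrak m_p,DS_gh\rangle-\int\mathfrak m_p'\,DS_\gamma h$$
*has the following properties.*

*(a) $|\mathcal E(h)|\le C\kappa\|h\|_r$.*

*(b) If $h=He^{i\lambda\varphi}$ with $H=O_\nu(1)$, then*
$$\mathcal E(h)=T_g(\xi)h(p)+O(\kappa\lambda^{n-4}\mu^{-c}).$$
*The symbol $T_g$ is universal, linear in the curvature $\mathrm{Rm}_g(p)$, and homogeneous of degree $n-4$ in $\xi$ up to a logarithmic term.*

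*(c) If $\sigma_g(\xi)H=0$ and $\omega=\xi/|\xi|$, then as $|\xi|\to\infty$,*
$$T_g(\xi)H=\tau(|\xi|)\big(W_g(\omega,\cdot,\omega,\cdot)\cdot H+o(1)|\mathrm{Rm}||H|\big).$$
*Here $\tau(\rho)$ is a nonzero multiple of $\rho^{n-4}$, or of $\rho^{n-4}\log\rho$ when $n\ge6$ is even.*

*(d) As $\eta\to\infty$, with $\omega=\eta/|\eta|$ and the other variables bounded,*
$$I(\xi,H;\eta,H')=\tau(|\eta|)\big(\tfrac12|\xi|^2\Lambda H\cdot H'+o(1)\big).$$

On $\mathbb R^n$, the integral in $\mathcal E$ is interpreted by moving $DS_\gamma$ onto $\mathfrak m'_p$.

*Proof.* **Step 1: the kernel of $DR$.** Use $g$-normal coordinates $y$ at $p$. Give weight $j$ to a $j$-th derivative of $g$ or $h$ at $p$. We claim that
$$DR_g(h)(p)=\mathrm{f.p.}\!\int\mathcal T\cdot h+(\text{a universal polynomial of weight }n-2),\tag{8}$$
where f.p. is the finite part and
$$\mathcal T=dG_p\otimes dG_p-\tfrac12|dG_p|^2g-G_p\,g/|M|.$$

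By the Hadamard expansion, $\nabla_yG(q,y)$ is a sum of terms of weights $w=0,\dots,n-2$, plus a remainder $O(|q-y|^{1-n}(|q|+|y|)^{n-3/2})$. The term of weight $w$ is jointly homogeneous of degree $1-n+w$, with singularity at most $|q-y|^{1-n}$.

Insert this expansion, and the Taylor expansions of $g$ and $h$, into (4), and let $q\to0$. The remainders and the terms of total weight above $n-2$ converge to their absolutely convergent integrals at $q=0$. Any other term $A(q,y)$ is homogeneous of degree $-n-j$ with $j\ge0$. Scaling gives
$$\int_{|y|<1}A(q,y)\,dy=\mathrm{f.p.}\!\int_{|y|<1}A(0,y)\,dy+A_j(q)+o(1).$$
Here $A_j$ is homogeneous of degree $-j$, plus a multiple of $\log|q|$ when $j=0$.

Up to $o(1)$, the variation of $G^s$ is also a sum of such functions, with universal polynomial coefficients. The variation of $G-G^s$ tends to $DR_g(h)(p)$. So only the spherical means of the terms of degree zero survive, and these have weight $n-2$. This proves (8).

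**Step 2: removing the leading part.** Let $\mathfrak m$ be the distribution on $\mathbb R^n$ with Fourier transform $m$. Away from $0$ it is a multiple of $|y|^{4-2n}$. By (5), the weight zero part of the kernel in (8) is $DS_\delta^*\mathfrak m$.

Let $\chi$ be a radial cutoff in the unit ball. Put $\mathfrak m_p=\chi\mathfrak m$ in $g$-normal coordinates. Put $\mathfrak m'_p=(1-\chi)\mathfrak m$ in $\gamma$-normal coordinates, cut off at a radius $c(g_1)L$. There are no terms of weight one in normal coordinates, so
$$\mathcal E=\sum_{w=2}^{n-2}\chi Z_w+k .$$
Each $Z_w$ is the finite part of a function homogeneous of degree $2-2n+w$, plus derivatives of $\delta_0$ of order $n-2-w$. Its coefficients are universal polynomials of weight $w$ in the jets of $g$, hence are $O(\kappa)$. With $\varrho=\min(1,|y|)$, the remainder satisfies
$$\int\varrho^{-1/4}|k|+\varrho^{3/4}|\nabla k|\le C\kappa.\tag{9}$$

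To check (9), first rescale the Hadamard expansion for $g_1$. It shows that $dw_\gamma=O(L^{-7/4})$ in $C^1$ near $p$. It also shows that, away from $p$, the difference $\mathcal T_\gamma-DS_\gamma^*(\chi\mathfrak m+\mathfrak m'_p)$ and its gradient are $O(L^{-7/4}\ell^{4-2n})$. This integrates to $O(L^{-7/4}\log L)=O(\kappa)$.

Next, the proof of Lemma 2 gives $\|dw_g-dw_\gamma\|_{H^{n+2}}\le C\kappa$. The volume term in $\mathcal T$ contributes only $O(L^{2-n})$. So $\mathcal T_g-\mathcal T_\gamma=O(\kappa)$ in $W^{1,1}$ away from $p$. On the unit ball, the two coordinate systems differ by $O(\kappa)$. Finally, near $p$ every non-leading term of $dG_p$ has coefficient $O(\kappa)$, which gives $|k|+|y||\nabla k|\le C\kappa|y|^{1/2-n}$. This proves (9), and hence (a).

**Step 3: oscillatory integrals.** Split $\int k\cdot h$ at $|y|\sim1/\lambda$, and integrate by parts once in the outer region. By (9), the result is $O(\kappa\mu^{-c})$.

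For $\langle\chi Z_w,h\rangle$, split at $|y|\sim1/\nu$ and again integrate by parts in the outer region. In the inner region, write $h=\tilde H(\nu y)e_\xi$. Since $\lambda\le\nu^2$, a large fixed number of derivatives of $\tilde H$ are $O(\mu^\beta)$ for every $\beta>0$. Fourier inversion of $\tilde H$ gives
$$\langle\chi Z_w,h\rangle=\langle Z_w,h(p)e_\xi\rangle+O(\kappa\lambda^{n-2-w}\mu^{-c}).$$
This proves (b), with $T_g$ the Fourier transform of $Z_2$.

**Step 4: identifying $T$.** Apply (b) to a fixed metric and $h=\mathcal L_Xg$, where $X=\lambda^{-1}X_0e^{i\lambda\varphi}$. Then $DR_gh=XR$ and $DS_gh=XS$ are waves of amplitude $O(1/\lambda)$. The estimates of Step 3 give $\mathcal E(h)=O(\lambda^{n-4}\mu^{-c})$. So $T$ annihilates gauge tensors. By $O(n-1)$-invariance, on $\mathcal H_\xi$ it has the form
$$T(\xi)=\alpha(|\xi|)\,\mathrm{Ric}+\alpha'(|\xi|)\,\mathrm{Rm}(\omega,\cdot,\omega,\cdot).$$

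Now apply (b) on $\mathbb R^n$ to $g=\delta+t\operatorname{Re}(He_\xi)$ and $h=H'e_\eta$, with $\kappa=Ct$. Do the same with the imaginary part. Since $DF_\delta h=0$, we may divide by $t$ and let $t\to0$. We find that $I$ equals $T(\eta)H'$, evaluated on the linearized curvature of $He_\xi$, up to $o(|\eta|^{n-4})$. For $H,H'\in\mathrm{Sym}^2_0\Pi$ this says
$$I=\tfrac12|\xi|^2(\alpha+\alpha's^2)\,H\cdot H'+o(|\eta|^{n-4}).\tag{10}$$

For the same tensors, (6) computes $I$ exactly. Expand it in $\xi$, using
$$\int\mathrm{cov}\,d\theta'=x/2,\qquad\int\mathrm{cov}^2\,d\theta'=x^2/3,\qquad\int x'\,d\theta'=1/6 .$$
Expansion to second order is justified by dominated convergence, since the second derivatives of $\psi(Q)$ are $O(1+|\log Q|)$ when $|\eta|=1$.

By (10), the term linear in $\xi$ must vanish. This gives $m(\rho)=-\int x\psi'(x\rho^2)d\theta$. The quadratic term is then
$$\tfrac12H\cdot H'\int\Big[(\tfrac16-x)\,\psi'(x|\eta|^2)\,|\xi|^2+\tfrac23x^2\,\psi''(x|\eta|^2)\,(\xi\cdot\eta)^2\Big]d\theta .$$
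For $\psi'(Q)=Q^j$ it equals
$$\frac j3\,B(j+2,j+2)\,|\xi|^2|\eta|^{2j}\Big(s^2-\frac1{2j+2}\Big)H\cdot H',$$
where $B$ is the beta function.

For odd $n$, take $j=(n-4)/2$. For even $n$, the logarithmic part of $\psi'$ is obtained by differentiating in $j$ at that value. When $n=4$, the derivative falls on the factor $j$. In every case,
$$\alpha+\alpha's^2=\tau\cdot\Big(s^2-\frac1{n-2}+o(1)\Big).$$
On $\mathcal H_\omega$ we have $\mathrm{Rm}(\omega,\cdot,\omega,\cdot)-\mathrm{Ric}/(n-2)=W(\omega,\cdot,\omega,\cdot)$. This proves (c) and (d). ∎

## 6. From approximate solutions to smooth exact solutions

We treat two cases together. Fix $f\in C^\infty(M)$.

**Scalar case.** The operator is $F_0=S$ with $d=2$, or, when $n=3$, $F_0=R$ with $d=1$. The unknown $U$ is a small symmetric tensor. Put
$$g[U]=\gamma+U,\qquad\Phi(U)=F_0(g[U])-L^{-d}f .$$

**System case ($n\ge4$).** Let $\varepsilon\to0$ along the sequence, with $\varepsilon\ge1/L$. For a symmetric tensor $Y$, put
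$$PY=(n-1)\Delta_\gamma Y+(DS_\gamma Y)\,\gamma .$$
The unknown is $U=(Y,u)$, with $u$ a function. Put
$$g[U]=\gamma+\varepsilon PY+\varepsilon^2u\gamma,\qquad\Phi(U)=\varepsilon^{-2}\big(F(g[U])-(0,L^{2-n}f)\big).$$
Since $DS_\gamma(u\gamma)=-(n-1)\Delta u-Su$, we have
$$DS_\gamma P=(n-1)[DS_\gamma,\Delta]-S\,DS_\gamma.$$
This is a second order operator with coefficients $O(L^{-7/4})$. Increase $r$ by $4$. Lemma 4(a), applied with $g=\gamma$, gives
$$\|DF_\gamma(PY)\|_0\le CL^{-3/2}\|Y\|_r.\tag{11}$$

For a variation $V=(Y,u)$, put $h_V=PY+\varepsilon u\gamma$. In the scalar case put $h_V=V$. With $g=g[U]$, we have $D^2\Phi(V,V')=D^2F_g(h_V,h_{V'})$. In the system case,
$$D\Phi(V)=\varepsilon^{-1}DF_\gamma(PY)+DF_g(u\gamma)+\int_0^1D^2F_{\gamma+t(g-\gamma)}\Big(\frac{g-\gamma}{\varepsilon},PY\Big)dt.\tag{12}$$
So all derivatives of $\Phi:C^r\to C^0$ are uniformly bounded when $U$ is bounded in $C^r$.

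**Proposition 5.** *Suppose the following hold along the sequence.*

1. *$U_0$ and $\Phi(0)$ are bounded in every norm, with $U_0=0$ in the scalar case. The oscillation of $\Phi(U_0)$ over $M$ tends to $0$.*
2. *For $\alpha=1,2$ there are phases $\varphi_\alpha$, and cutoffs $\chi_\alpha$ with $\chi_1^2+\chi_2^2=1$. On the 2-neighbourhood $N_\alpha$ of $\operatorname{supp}\chi_\alpha$ there is a field $E_\alpha\in\mathcal H_{d\varphi_\alpha}\otimes\mathbb C$, TT for $\gamma$. The fields $\chi_\alpha,E_\alpha$ are bounded in every norm, and $|d\varphi_\alpha|,|E_\alpha|$ are bounded below on $N_\alpha$.*
3. *In the system case, $|E_\alpha\wedge\mathcal W_\alpha|$ is bounded below on $N_\alpha$, where*
$$\mathcal W_\alpha=\varepsilon^{-1}W_{g[U_0]}(\omega,\cdot,\omega,\cdot),\qquad\omega=d\varphi_\alpha/|d\varphi_\alpha|.$$

*Then, for all late members of the sequence, there is a smooth $U$ with $\Phi(U)$ constant, and $\|U-U_0\|_r\to0$.*

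In the next two lemmas, derivatives of $\Phi$ are taken at a point $U$ with $\|U\|_{r+s}\le C_s\nu^s$ for all $s\geq0$. An *$\alpha$-amplitude* is a field supported in the unit neighbourhood of $\operatorname{supp}\chi_\alpha$ and negligible at every fixed positive distance from $\operatorname{supp}\chi_\alpha$. We write $\varphi=\varphi_\alpha$.

**Lemma 6.** *Let $j\in\{1,2\}$ and $V_l=a_le^{ik_l\lambda\varphi}$, with fixed integers $k_l$ and $a_l=O_\nu(1)$. Suppose $a_l$ is an $\alpha$-amplitude whenever $k_l\ne0$. Put $k=\sum k_l$. Then*
$$D^j\Phi(V_1,\dots,V_j)=b\,e^{ik\lambda\varphi}+\text{negligible},\qquad b=O_\nu(\mu^C),$$
*and $b$ is an $\alpha$-amplitude if $k\ne0$. Also $\Phi(U)=O_\nu(\mu^C)$.*

*Proof.* First consider derivatives of $F$, of any order. By (3) and Lemma 2(a), negligible inputs give negligible outputs.

Let $X$ be a vector field, bounded in every norm, with $X\varphi=t$ constant on the supports of the oscillating amplitudes. Then
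$$\mathcal L_X(ae^{ik_l\lambda\varphi})=(ik_l\lambda t\,a+\mathcal L_Xa)e^{ik_l\lambda\varphi}.$$
By (3), applying $X-ik\lambda t$ to the output only puts a derivative on $g$ or on an amplitude. So any $s$ such operators give a function of size $O(\mu^C\nu^s)$.

Such fields span the tangent space at every point. On the unit neighbourhood of $\operatorname{supp}\chi_\alpha$, this bounds the derivatives of $e^{-ik\lambda\varphi}$ times the output. If $k=0$, it bounds them everywhere.

If $k\ne0$, truncate the oscillating amplitudes to a small neighbourhood of $\operatorname{supp}\chi_\alpha$. Choose $X$ with $X\varphi=1$ there and $X=0$ outside a slightly larger neighbourhood. Outside the larger one, the output is $O(\mu^C(\nu/\lambda)^s)$ for every $s$. It is therefore negligible there, by interpolation.

This covers everything except the first term of (12). For that term, interpolate the bounds just proved for $DF_\gamma P$ with (11). Each bound gains a factor $L^{-1}\le\varepsilon$, as required. The last assertion follows from $\Phi(U)=\Phi(0)+\int_0^1D\Phi(tU)U\,dt$. ∎

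**Lemma 7.** *Suppose also that $\|U-U_0\|_r\le\kappa_1$, with $\kappa_1$ a small constant. Fix $m>0$.*

*(a) For every $\alpha$-amplitude $b=O_\nu(1)$ there is an $\alpha$-amplitude $a=O_\nu(\mu^C)$ with*
$$\|D\Phi(ae^{i\lambda\varphi})-be^{i\lambda\varphi}\|_0=O(\mu^{-m}).$$

*(b) For every function $z=O_\nu(1)$ there is a wave $V(z)=ae^{i\lambda\varphi}$, linear in $z\chi_\alpha$, with $\|D\Phi(V(z))\|_0=O(\mu^{-m})$. Here $a=O_\nu(\mu^C)$ is an $\alpha$-amplitude, and*
$$h_{V(z)}=\big(z\chi_\alpha E'+O_\nu(\mu^{-c})\big)e^{i\lambda\varphi}.$$
*The field $E'=O_\nu(1)$ is independent of $z$ and lies in $\ker\sigma_g(\xi)$, and $|E'^{TT}|$ is bounded above and below.*

*The exponents $c,C$ do not depend on $m$.*

*Proof.* In the scalar case, (2) and (5) show that $D\Phi$ acts on amplitudes by a nonzero multiple of $|\xi|^{d-2}\sigma_g(\xi)$, with error $O(\lambda^d\mu^{-c})$. By Lemma 6 and interpolation, the error is again an $\alpha$-amplitude of that size. A conformal wave therefore reduces any error by a factor $\mu^{-c}$, and finitely many repetitions prove (a). For (b), start from $z\chi_\alpha E'$, where $E'$ is the $g$-TT part of $E_\alpha$, and correct in the same way.

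In the system case, the first component $D\Phi_1$ is a differential operator with coefficients $O_\nu(1)$. It has order four in $Y$ and is elliptic of order two in $u$. So the same recursion solves the first equation to any accuracy, using $u$ alone.

Let $Z=O_\nu(1)$ be a $\gamma$-TT $\alpha$-amplitude, and put
$$Y=-\frac{Z\,e^{i\lambda\varphi}}{(n-1)|\xi|_\gamma^2}.$$
Choose $u=O_\nu(1)e^{i\lambda\varphi}$ so that $D\Phi_1(Y,u)$ is smaller in $C^r$ than any prescribed power of $\mu^{-1}$. The resulting wave $V=(Y,u)$ has
$$h_V=\big(JZ+O_\nu(\mu^{-c})\big)e^{i\lambda\varphi},\qquad JZ=Z-\frac{\sigma_g(\xi)Z}{\sigma_g(\xi)\gamma}\,\gamma=Z+O(\varepsilon|Z|).$$

Apply Lemma 4 with $\kappa=C\varepsilon$ to $D\Phi_2(V)=\varepsilon^{-1}DR_g(h_V)$. The $\mathfrak m_p$ term is $\langle\mathfrak m_p,D\Phi_1(V)\rangle$, which is as small as we wish. The $\mathfrak m_p'$ term is
$$\varepsilon^{-1}\int\mathfrak m_p'\,DS_\gamma PY+\int(DS_\gamma^*\mathfrak m_p')\cdot u\gamma .$$
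We have $DS_\gamma PY=O_\nu(L^{-7/4})e^{i\lambda\varphi}$ and $\|\mathfrak m_p'\|_{W^{1,1}}\le C\log L$. Also $DS^*_\gamma\mathfrak m'_p$ is bounded in $W^{1,1}$. So this term is $O(\mu^{-c})$, after one integration by parts. Hence
$$D\Phi_2(V)=\big(\tau(|\xi|)\,\mathfrak l(Z)+O(\lambda^{n-4}\mu^{-c})\big)e^{i\lambda\varphi},\qquad\mathfrak l(Z)=\frac{T_g(\xi)JZ}{\varepsilon\,\tau(|\xi|)} .$$

The linear form $\mathfrak l$ has coefficients $O_\nu(1)$. By Lemma 4(c), it is uniformly close to $\mathcal W_\alpha$ when $\kappa_1,\varepsilon,\mu^{-1}$ are small. So $|\mathfrak l|$ is bounded below.

We can therefore choose $Z$ to reduce any error in the second equation by a factor $\mu^{-c}$, without disturbing the first. Lemma 6 allows us to repeat this, which proves (a). For (b), let $E$ be the orthogonal projection of $E_\alpha$ onto $\ker\mathfrak l$. Its norm is bounded below by hypothesis 3. Start from $Z=z\chi_\alpha E$, put $E'=JE$, and correct in the same way. ∎

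Say that $U$ has *level* $(N,\mu)$ if, for some constant vector $\mathbf c$,
$$\|\Phi(U)-\mathbf c\|_0\le\mu^{-N},\qquad\|U\|_{r+s}\le\mu^s\quad(1\le s\le20N).$$

**Lemma 8.** *There is $N_0$ such that, for every $N\ge N_0$, the following holds for all $\mu\geq\mu_N$. If $U$ has level $(N,\mu)$ and $\|U-U_0\|_r\le\kappa_1/2$, then there is $U'$ of level $(N+1,\mu^{4/3})$ with $\|U'-U\|_r\le\mu^{-N/3}$.*

*Proof.* Put
$$\lambda_j=\mu^{(21+j)/20}\quad(0\le j\le4),\qquad\nu=\lambda_0,\qquad\delta=\mu^{1-N},\qquad m=2N.$$

**Smoothing.** Apply a mollifier of order $20N$ at scale $1/\nu$ to $U$. The result $\bar U$ satisfies
$$\|\bar U-U\|_r\le C\mu^{-N},\qquad\|\bar U\|_{r+s}\le C_s\nu^s\ \text{ for all }s.$$
By Lemma 6 and interpolation, $e=(\Phi(\bar U)-\mathbf c)/\delta$ is $O_\nu(\mu^{-1})$. From now on, derivatives of $\Phi$ are taken at $\bar U$.

**The mean term.** We describe the system case. Let $V_j(z)$, $1\le j\le4$, be the waves of Lemma 7(b), with frequencies $\lambda_j$ and patches $\alpha=1,2,1,2$. For real $z,z'$, define
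$$\mathcal M_j(z,z')=\tfrac14\operatorname{Re}D^2\Phi\big(V_j(z),\overline{V_j(z')}\big).$$
By (2), Lemma 3(a), Lemma 6 and interpolation,
$$\mathcal M_j(z,z')=zz'\chi_\alpha^2\,|E'^{TT}|^2\,v(\lambda_j|d\varphi_\alpha|_g)+\big(O_\nu(\lambda_j^2\mu^{-c}),\,O_\nu(\lambda_j^{n-2}\mu^{-c})\big).$$

Divide the second components of $\mathcal M_j$ and $e$ by the constant $\Theta=\vartheta(\sqrt{\lambda_2\lambda_3})$. For large $\mu$ we have $|\Theta|\ge1$. The ratio $\vartheta(\lambda_j|d\varphi_\alpha|)/\Theta$ is positive. It stays below a constant less than $1$ for $j=1,2$, and above a constant greater than $1$ for $j=3,4$. This includes $n=4$, where the ratio tends to $(21+j)/23.5$.

Multiply the argument of each $V_j$ by a positive function. Choose it so that the first component of the main term is $-zz'\chi_\alpha^2$ for $j=1,2$, and the second component is $-zz'\chi_\alpha^2$ for $j=3,4$. Take $z_1=z_2=y_1$ and $z_3=z_4=y_2$. Then
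$$\sum_j\mathcal M_j(z_j,z_j)=-\mathbf B\begin{pmatrix}y_1^2\\y_2^2\end{pmatrix}+\mathcal R(y,y),\qquad\mathbf B=\begin{pmatrix}1&\beta_2\\ \beta_1&1\end{pmatrix}.$$
The functions $\beta_1,\beta_2$ are $O_\nu(1)$ and take values in a fixed compact subset of $[0,1)$. The bilinear map $\mathcal R$ sends $O_\nu(1)\times O_\nu(1)$ to $O_\nu(\mu^{-c})$.

The entries of $\mathbf B^{-1}\mathbf 1$, where $\mathbf 1=(1,1)$, are positive and bounded above and below. Starting from $y=0$, iterate
$$y\longmapsto\sqrt{\mathbf B^{-1}\big(\mathbf 1+e+\mathcal R(y,y)\big)},$$
taking square roots componentwise. The iterates are $O_\nu(1)$, and each successive difference gains a factor $\mu^{-c}$. After finitely many steps, $e+\sum\mathcal M_j(z_j,z_j)$ is constant up to $O(\mu^{-m})$, even after undoing the division by $\Theta$.

In the scalar case, use only $j=1,2$ and take $\mathbf B=1$. The constant $\mathbf 1$ is then $1$, and the sign of $\Phi$ is changed if necessary.

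**The oscillating terms.** Put $V=\sum_j\operatorname{Re}V_j(z_j)$. The rest of $\frac12D^2\Phi(V,V)$ consists of self-interactions and cross terms.

By Lemma 6, the self-interactions are waves of frequency $2\lambda_j$ with amplitudes $O_\nu(\mu^C)$. In a cross term, regard the wave of lower frequency as a non-oscillating field at scale $\lambda_{j-1}$. The cross term is then a wave of frequency $\lambda_j$ with amplitude $O_{\lambda_{j-1}}(\mu^C)$. Lemma 7(a) gives a real field $V'$ such that $D\Phi(V')$ cancels all these terms up to $O(\mu^{-m})$.

**Conclusion.** Put $U'=\bar U+\delta^{1/2}V+\delta V'$. We have
$$\|V\|_{r+s}+\|V'\|_{r+s}\le C_{s,N}\,\mu^C\lambda_4^s,$$
where the exponent $C$ does not depend on $N$ or $s$. By Taylor's formula, $\Phi(U')$ is constant up to $O(\delta^{3/2}\mu^C+\mu^{-2N})$. Since $3/2>4/3$, this is at most $\mu^{-4(N+1)/3}$ for large $N$ and $\mu$. Since $\lambda_4=\mu^{5/4}$, the bounds on $\|U'\|_{r+s}$ and $\|U'-U\|_r$ follow as well. ∎

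*Proof of Proposition 5.* By hypothesis 1, $U_0$ has level $(N_0,\mu)$ for some $\mu$ tending to infinity along the sequence. Fix a late member and apply Lemma 8 repeatedly.

Level $(N+1,\mu)$ implies level $(N,\mu)$. So we can keep $N$ fixed until $\mu$ exceeds $\mu_{N+1}$, and then increase $N$ by one. In this way $N\to\infty$. The increments have a small sum in $C^r$, so the iteration never leaves the allowed neighbourhood. For $s\le10N$, interpolation gives
$$\|U'-U\|_{r+s}\le C_s\,\mu^{-N/6+4s/3}.$$
Hence the iterates converge in $C^\infty$, and $\Phi$ is constant at the limit. ∎

## 7. Construction of the approximate solutions

Choose a Morse function $\phi_1$ on $M$. Let $B_1\subset B_2\subset B_3\subset B_4$ be unions of disjoint concentric coordinate balls around its critical points. Let $\phi_2$ be a smooth function equal to $Kx^1$ on $B_4$, where $x^1$ is a coordinate and $K>0$ is a constant. Put $\varphi_\alpha=L\phi_\alpha$.

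Choose cutoffs with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ near $\bar B_2$ and $\operatorname{supp}\chi_2\subset B_3$. We transfer symmetric tensors from $(M,g_1)$ to $(M,\gamma)$ by multiplying by $L^2$, which preserves their pointwise norms.

### 7.1 One equation

Take $g_1=g_0$ and $U_0=0$. Then $\Phi(0)=L^{-d}(F_0(g_0)-f)\to0$. The complexified TT bundles have real rank $n(n-1)-2>n$, so they have nowhere vanishing sections. Proposition 5 applies.

Rescaling by $L^{-2}$ proves **Theorem B for $n=3$**. Taking $F_0=S$ gives the following statement, whose approximate form is due to Lohkamp [Lo].

> $(*)$ For $n\ge3$ and smooth $b$, the metrics $g_1$ for which $S(g_1)+b$ is constant are $C^0$-dense.

### 7.2 Polarizations

From now on $n\ge4$. In this subsection and the next, we use the metric $g_0$. Put $\xi=d\phi_1$, $\eta=d\phi_2$, and $\omega=\eta/|\eta|$ on $B_4$.

**Lemma 9.** *There is a continuous orthonormal pair $A,B\in\mathcal H_\xi$ on $M\setminus B_1$ with the following property. The pair $\Lambda A,\Lambda B$ is linearly independent on $\bar B_3\setminus B_1$, and it extends to a linearly independent pair in $\mathcal H_\omega$ on $\bar B_3$.*

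*Proof.* Put $D=\dim\mathcal H_\xi=n(n-1)/2-1$. The Stiefel manifold $V_2(\mathbb R^D)$ is $(D-3)$-connected. So it is $n$-connected for $n\ge5$. For $n=4$ it is 2-connected, with $\pi_3=\mathbb Z/2$.

We use two standard facts. First, for a bundle of odd rank $k$ over a complex of dimension $k-1$, the only obstruction to a 2-frame is $w_{k-1}$ [MS, §12]. Second, $w(\mathrm{Sym}^2\mathcal V)=w(\bigwedge^2\mathcal V)$ for every real bundle $\mathcal V$, by the splitting principle.

*A universal frame.* Fix $\omega\in\mathbb R^n$, and regard $\mathcal H_\xi$ as a bundle over $[\xi]\in\mathbb{RP}^{n-1}$. By (7), $\Lambda$ is invertible except on two disjoint hypersurfaces.

- On the sphere $s^2=1/(n-2)$, $\Lambda$ is injective on $\Pi\oplus\mathbb R\cong TS^{n-2}\oplus\mathbb R$. This bundle is trivial, so it has a 2-frame.
- On $\mathbb{RP}^{n-2}=\{s=0\}$, $\Lambda$ is injective on $\mathrm{Sym}^2_0\Pi\oplus\mathbb R\cong\mathrm{Sym}^2\Pi$. For $n\ge5$ this bundle has rank at least $n$, so it has a 2-frame. For $n=4$ it has rank 3 and $w_2=w_2(\bigwedge^2\Pi)=0$, so it again has a 2-frame.

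Since $V_2(\mathbb R^D)$ is $(n-2)$-connected, these frames extend over $\mathbb{RP}^{n-1}$. The map $\Lambda$ is injective on the span of the resulting frame.

Choose an orthonormal coframe on $B_4$ with first element $\omega$. Pull the universal frame back by $[d\phi_1]$. This defines $A,B$ on $\bar B_3\setminus B_1$. For $n\ge5$, both required extensions exist by connectivity.

*The case $n=4$.* Any map $S^3\to V_2(\mathbb R^5)$ that factors through $\mathbb{RP}^3$ is null-homotopic. Indeed, up to homotopy it factors through the degree two map $S^3\to\mathbb{RP}^3/\mathbb{RP}^2$, and $\pi_3=\mathbb Z/2$. This applies to $(\Lambda A,\Lambda B)$, which therefore extends over $\bar B_3$.

Next, trivialize $\xi^\perp$ on $B_4\setminus B_1$ by quaternion multiplication, $\xi^\perp=(\xi/|\xi|)\operatorname{Im}\mathbb H$. Use this to extend $\xi^\perp$ to a rank 3 bundle $\mathcal V$ on $M$. The induced trivialization of $\mathrm{Sym}^2_0\mathcal V$ is even in $\xi$. So $(A,B)$ is null-homotopic in this trivialization on each component of $\partial B_3$.

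Since $\bigwedge^2\mathcal V$ has rank 3, we have $w_4(\mathrm{Sym}^2_0\mathcal V)=0$. Thus $\mathrm{Sym}^2_0\mathcal V$ has a 2-frame on all of $M$. That frame is also null-homotopic on $\partial B_3$. We join it to $(A,B)$ across the collar $B_4\setminus B_3$. ∎

### 7.3 Two waves that do not interact

Put $H=A+iB$, so that $H\cdot H=0$. Since $D\ge5$, we can choose orthonormal fields $A',B',E_2\in\mathcal H_\omega$ on $\bar B_3$, orthogonal to the extended pair $\Lambda A,\Lambda B$.

We claim that, for large $K$, there is a continuous field $H'\in\mathcal H_\omega\otimes\mathbb C$ on $\bar B_3$, close to $A'+iB'$, such that $H'\cdot H'=0$ and
$$I(\xi,H;\eta,H')=I(-\xi,\bar H;\eta,H')=0\quad\text{on }\bar B_3\setminus B_1.\tag{13}$$

Divide the two linear forms in (13) by $\frac12|\xi|^2\tau(|\eta|)$. By Lemma 4(d), they converge uniformly to $\Lambda H$ and $\Lambda\bar H$ as $K\to\infty$. They are continuous by Lemma 2(b). Extend them over $B_1$ so that this convergence persists.

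The limiting system is solved by $A'+iB'$. At this solution, the differentials of the three equations are $2(A'+iB')$, $\Lambda H$ and $\Lambda\bar H$, which are linearly independent. The implicit function theorem proves the claim.

We may assume that $\phi_1$ was multiplied by a large constant at the outset, so that $\vartheta$ has a fixed sign on $[\min_{M\setminus B_1}|\xi|,\infty)$. Now fix $K$ as in the claim, with $|\eta|>2|\xi|$ on $\bar B_3$ and $|\eta|$ in that interval.

Choose continuous functions $a_1,a_2\ge0$ with no common zero, such that $a_1=0$ on $B_1$ and $a_2=0$ outside $B_2$. Put
$$h=\operatorname{Re}\big(a_1He^{i\varphi_1}+a_2H'e^{i\varphi_2}\big).$$

Freeze the coefficients at a point, so that $h$ becomes a sum of two plane waves on $\mathbb R^n$. By Lemma 3(b), $D^2F_\delta(h,h)$ has no terms of frequency $2\xi$ or $2\eta$. By (13) and (5), its terms of frequency $\eta\pm\xi$ are cancelled, in both components, by a conformal wave. So there are continuous functions $u_\pm$ such that
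$$u=\operatorname{Re}\big(u_+e^{i(\varphi_2+\varphi_1)}+u_-e^{i(\varphi_2-\varphi_1)}\big)$$
satisfies, with frozen coefficients,
$$\tfrac12D^2F_\delta(h,h)+DF_\delta(u\delta)=a_1^2|H|^2v(|\xi|)+a_2^2|H'|^2v(|\eta|)=:(b_1,b_2).\tag{14}$$

The functions $b_1,b_2$ are continuous, nowhere zero and independent of $L$. Multiply $a_1,a_2$ by a common positive function so that $b_1$ is constant if $n=4$, and $b_2$ is constant if $n\ge5$.

### 7.4 Proof of Theorem B for $n\ge4$

The background will supply the remaining component. In case (b), take $f=0$. Put
$$\varepsilon^2=L^{-2}\log L\quad(n=4),\qquad\varepsilon^2=L^{-2}\quad(n\ge5).$$
By (1), as $L\to\infty$,
$$\Phi(0)=\Big(0,\frac{S(g_1)}{48\pi^2}\Big)+o(1)\quad(n=4),\qquad\Phi(0)=\big(S(g_1),0\big)+o(1)\quad(n\ge5).$$
Apply $(*)$ to smooth approximations of $48\pi^2b_2$ if $n=4$, and of $b_1$ if $n\ge5$. This gives metrics $g_1\to g_0$ for which the oscillation of $\Phi(0)+(b_1,b_2)$ tends to $0$.

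Subtracting a constant vector from $\Phi$ changes nothing in §6. We do so in each member of the sequence, so that $\Phi(0)$ is bounded. It is then bounded in every norm, because $L$ is chosen last.

Define $U_0=(Y,u)$, where
$$Y=-\frac1{n-1}\operatorname{Re}\big(|\xi|^{-2}a_1He^{i\varphi_1}+|\eta|^{-2}a_2H'e^{i\varphi_2}\big).$$
Before choosing $L$, replace the continuous coefficient fields by smooth approximations that converge uniformly along the sequence. Then $U_0$ is bounded in every norm, and $PY=h+o(1)$. Taylor's formula gives
$$\Phi(U_0)=\Phi(0)+\varepsilon^{-1}DF_\gamma(PY)+DF_\gamma(u\gamma)+\tfrac12D^2F_\gamma(PY,PY)+O(\varepsilon).$$
The second term tends to $0$ by (11). By (14) and Lemma 2(b), with $\rho\to\infty$ slowly, the next two terms sum to $(b_1,b_2)+o(1)$. So hypothesis 1 of Proposition 5 holds.

It remains to check hypotheses 2 and 3. Up to $o(1)$, $\mathcal W_\alpha$ is computed from the linearized Weyl tensor of the frozen waves.

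On $N_1$ we have $a_2=0$. There $\mathcal W_1$ is, up to $o(1)$, a nowhere zero multiple of $\operatorname{Re}(He^{i\varphi_1})$. We take $E_1=\operatorname{Im}(He^{i\varphi_1})$, which is a unit tensor orthogonal to it.

On $N_2$ we have
$$2\mathcal W_2=a_1|\xi|^2\operatorname{Re}(\Lambda He^{i\varphi_1})+\tfrac{n-3}{n-2}\,a_2|\eta|^2\operatorname{Re}(H'e^{i\varphi_2})+o(1).$$
The five fields $\Lambda A,\Lambda B,\operatorname{Re}H',\operatorname{Im}H',E_2$ are linearly independent, and $(a_1,a_2)\ne0$. So $|E_2\wedge\mathcal W_2|$ is bounded below. Smoothing the $E_\alpha$ and projecting them onto the $\gamma$-TT spaces changes them by $o(1)$.

Proposition 5 now gives a smooth metric $g=g[U]$ for which $S(g)$ and $R(g)-L^{2-n}f$ are constant. It satisfies $|L^{-2}g-g_1|_{g_1}=O(\varepsilon)$. This proves (b).

If $n$ is odd, or if $n=4$ and $S(g)$ is constant, then (1) shows that $R(L^{-2}g)-L^{n-2}R(g)$ is constant. So the metric $L^{-2}g$ proves (a). ∎

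Theorem A follows by taking $f=0$ and applying Proposition 1.
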